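# Must the reservoirs be free for the 1D conductance to stay unrenormalized?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Luttinger liquid (LL) wire keeps the conductance $e^2/h$ if the interaction is switched off in its leads. I show that this switching off is unnecessary. I consider a wire with $N$ open channels that widens adiabatically into two reservoirs, with Landau, long-range Coulomb and convex anharmonic interactions acting everywhere. If the reservoirs widen fast enough, the time-averaged current tends to exactly $Ne^2V/h$ at every voltage and temperature. The required rate is sharp: for the unscreened Coulomb interaction the Drude weight of the reservoirs must outgrow $\ln|x|$. At this threshold the conductance is renormalized, by an amount that I find exactly.

---

The effect of interaction on the conductance of a clean wire has been discussed since the value $g\,e^2/h$ was predicted for a LL [1] and not found in experiment [2]. Ponomarenko [3], Maslov and Stone [4], and Safi and Schulz [5] recovered $e^2/h$ by making the electrons free in the leads. In their model this assumption decides the answer. Leads with LL parameters $g_\pm$ give $2g_+g_-/(g_++g_-)$ times $e^2/h$, whatever the wire is like [6]. The Coulomb force, however, does not stop at the contacts.

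Later work treated more realistic interactions and transients, representing the reservoirs by free leads, ideal conductors or boundary conditions [7]. Other derivations define the voltage through the screened field [8], or through the chemical potentials of right and left movers [9]. Closest to the present mechanism is the observation of Matveev and Glazman [10] that a uniform wire with many modes has a small plasmon impedance. I know of no derivation that keeps the interaction in widening reservoirs and determines when they act as ideal ones.

In this paper I give such a derivation. It extends the theorem of Refs. [3–5] to reservoirs that interact at all distances, and to non-Gaussian interactions at finite voltage and temperature. It also locates the point at which the theorem fails. As in those papers, there is no backscattering.

The geometry is an adiabatic constriction [11] centered at $x=0$, and $\hbar=1$. Channel $n$ has Fermi velocity $v_n(x)\le v$, which does not decrease as one moves away from the origin. Its bosonic field $\theta_n$ gives the density $-\theta_n'$ and the particle current $\dot\theta_n$. The channels $n\le N$ are open, with $v_n(0)\ge v_0>0$. Every other channel occupies a half-line beyond a turning point $x_n\neq0$, and $v_n=\theta_n=0$ off this half-line. Only finitely many channels reach any bounded interval. Put
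$$
D(x)=\sum_n v_n(x),\qquad \nu(x)=\sum_{v_n(x)>0}\frac1{v_n(x)} .
$$
Up to a factor $\pi$, these are the Drude weight and the density of states. I assume that $\nu$ is locally integrable and that $D\to\infty$ at both ends. A planar wedge has $D\propto|x|$ and a cone has $D\propto x^2$.

A capital letter denotes the sum over channels, as in $\Theta=\sum_n\theta_n$. Square brackets denote a quadratic form, and $M(\theta,\xi)$, etc., the associated bilinear form. Define
$$
M[\theta]=\sum_n\int\frac{\theta_n^2}{v_n}dx,\qquad K[\theta]=\sum_n\int v_n\theta_n'^2dx,\qquad \|\theta\|^2=\int\Big(\sum_n|\theta_n'|\Big)^2\frac{dx}{\nu}.
$$
We have $1/\nu\le v^2/D$, and the Cauchy–Schwarz inequality gives
$$
\|\theta\|^2\le K[\theta],\qquad \int\frac{\Theta^2}{D}dx\le M[\theta],\qquad |\Theta(x)-\Theta(0)|^2\le\Big|\int_0^x\nu\,dy\Big|\,K[\theta].\tag{1}
$$

The Hamiltonian, with canonical momenta $\pi\dot\theta_n/v_n$, is
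$$
H=\pi\Big\{\tfrac12M[\dot\theta]+\tfrac12K[\theta]+\tfrac12F[\theta]+Y(\theta)\Big\}.\tag{2}
$$
Here $F$ is a quadratic form such that, for some $f<\infty$ and $0<\varepsilon\le1$,
$$
|F(\theta,\xi)|\le f\|\theta\|\,\|\xi\|,\qquad K+F\ge\varepsilon K .\tag{3}
$$
This covers the Landau interaction $\sum_{n,n'}\int F_{nn'}(x)\theta_n'\theta_{n'}'\,dx/\nu$ with any bounded, stable Landau parameters of either sign. The term $Y$ is twice continuously differentiable and convex. Its second variation at any $\theta$, in any direction $b$, obeys
$$
0\le Y''(\theta)[b]\le W[b]\equiv f\|b\|^2+U[B'],\tag{4}
$$
where $U$ is a nonnegative quadratic form of the total density, finite on bounded densities of compact support.

An example of $Y$ is the Coulomb energy plus an anharmonic term $\int y(x,\Theta')dx$ whose second derivative in $\Theta'$ is nonnegative and bounded. I call the model *harmonic* if $Y=\frac12U[\Theta']$. The model of Ref. [3] is the case $N=1$, $Y=0$, with $F$ confined to the wire.

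An anharmonic field theory needs a cutoff. Let $\mathcal D$ be the space of Lipschitz fields of compact support. I quantize (2) on finite-dimensional subspaces $\mathcal V_1\subset\mathcal V_2\subset\dots$ whose union is dense in $\mathcal D$ in the norm $(M+K+W)^{1/2}$. Any such sequence will do. The function $Y$ may depend on the cutoff, as long as (4) holds.

To drive a current I start from the Gibbs state at temperature $T\ge0$ and add $-e\int E\,\Theta\,dx$ at $t=0$. The field $E(x)$ is integrable and of compact support, and $V=\int E\,dx\ne0$. Let $\delta\theta(t)=\langle\theta\rangle_t-\langle\theta\rangle_0$. The number of electrons that have passed the origin is $q(t)=\delta\Theta(0,t)$. I will show that $q$ has locally uniform limit points as the cutoff is removed, and the results hold for each of them. The conductance is defined through the time-averaged current,
$$
G=\lim_{t\to\infty}\frac{e\,q(t)}{Vt}.
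$$

There are three results. For the first, put
$$
B_R(x)=\Big(1-\frac{|x|}R\Big)_+,\qquad \Lambda(R)=\int_{-R}^{R}\frac{dx}{D(x/2)} .
$$
Then $\Lambda(R)$ measures the kinetic inductance of the reservoirs out to distance $R$, and $U[B_R']$ measures their inverse capacitance.

**(I)** *Suppose that*
$$
\Lambda(R)\,U[B_R']\to0\qquad(R\to\infty).\tag{5}
$$
*Then $G=Ne^2/h$ for every $E$ and every $T\ge0$, and the same value is obtained at any other point $x$. For a given shape of $E$, the convergence is uniform in $V$ and $T$.*

A kernel bounded by a constant times $(1+|x-y|)^{-s}$, $0<s<1$, plus a bounded contact term, has $U[B_R']=O(R^{-s})$. A wedge or a cone has $\Lambda=O(\ln R)$. In these geometries, therefore, (I) holds for every such interaction, however strong.

For the second result, let $u(R)$ be nondecreasing with $u(0)>0$. Assume that $u(sR)\le Cs^\sigma u(R)$ for all $s\ge1$ and some $0\le\sigma<1$. Put
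$$
U_u[\rho]=\int u(1/|k|)\,|\tilde\rho(k)|^2\frac{dk}{2\pi},
$$
where the tilde denotes the Fourier transform. The choice $u=1$ describes a short-range repulsion. The choice $u=\ln(2+R)$ describes the Coulomb interaction with a contact core, and $u=(1+R)^\sigma$ with $\sigma>0$ describes a tail $|x|^{\sigma-1}$.

**(II)** *If $U\le CU_u$ and $D(x)/u(|x|)\to\infty$ at both ends, then (5) holds. If the model is harmonic and $C^{-1}U_u\le U\le CU_u$, then*
$$
G=Ne^2/h\quad\Longleftrightarrow\quad D(x)/u(|x|)\to\infty\ \text{ at both ends}.
$$

**(III)** *Let the model be harmonic, with a translation-invariant kernel whose transform $\tilde U(k)$ lies between two positive multiples of $\ln(2+1/|k|)$. Suppose that $\tilde U(k)\sim2\alpha\ln(1/|k|)$ as $k\to0$, and that $D(x)/\ln|x|\to c_\pm\in[0,\infty]$ as $x\to\pm\infty$. Then*
$$
G=\frac{e^2}{h}\left[\frac1N+\sqrt{\frac{\alpha}{2c_+}}+\sqrt{\frac{\alpha}{2c_-}}\;\right]^{-1}.\tag{6}
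$$

For the potential $e^2/\kappa|x|$ one has $\alpha=e^2/\pi\kappa$. In the proofs, $C$ denotes constants independent of the cutoff, of $T$, of $t$ and of the Laplace variable $0<\eta\le1$.

I begin with the free wire, which supplies the basic test function. Put
$$
w=eV/\pi,\qquad \ell(\theta)=\frac e\pi\int E\,\Theta\,dx,\qquad Q=\eta^2M+K,
$$
and let a hat denote the Laplace transform $\int_0^\infty e^{-\eta t}\cdots dt$. The Ehrenfest equations in the direction $b$ of the cutoff space read
$$
Q(b,\widehat{\delta\theta})+F(b,\widehat{\delta\theta})+\hat X_b=\frac{\ell(b)}\eta,\qquad X_b(t)=\langle Y'(\theta)b\rangle_t-\langle Y'(\theta)b\rangle_0 .\tag{7}
$$
Let $\tau_n(x)=\int_0^xdy/v_n$. Define $\psi_n=e^{-\eta|\tau_n|}/N$ for $n\le N$, and $\psi_n=0$ otherwise. Then $\Psi(0)=1$, and integration by parts gives
$$
Q(\psi,\theta)=\frac{2\eta}N\,\Theta(0),\qquad Q[\psi]=\frac{2\eta}N .\tag{8}
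$$
For $F=Y=0$, taking $b\to\psi$ in (7) gives $\eta^2\hat q\to Nw/2$. This corresponds to $q\simeq Nwt/2$, the Landauer value.

In the general case $\psi$ carries charge and feels the interaction. I will screen this charge by a counterflow in the other channels, and bound the remaining force by the work that the field has done.

The bound on the force comes first. Let $\mathcal E(t)=(\langle H\rangle_t-\langle H\rangle_0)/\pi$. I claim that
$$
M[\delta\dot\theta]+\varepsilon K[\delta\theta]\le2\mathcal E,\qquad X_b^2\le2\mathcal E\,W[b].\tag{9}
$$
This combines the passivity of Gibbs states [12] with the convexity argument familiar from transport–entropy inequalities [13].

To prove it, measure energy and temperature in units of $\pi$, and put $A=K+F$. Let $\Phi(d)$ be the free energy of
$$
H_d=\tfrac12M[\dot\theta]+\tfrac12A[\theta]+Y(\theta+d).
$$
In the Trotter approximation to the partition function, the integrand is jointly log-concave in the path and in $d$. Prékopa's theorem [14] states that integrating a log-concave function over some of its variables leaves it log-concave. Hence $\Phi$ is convex, and by taking the limit this holds at $T=0$ too. The Gibbs variational principle and (4) give $\Phi(d)\le\Phi(0)+\langle Y'\rangle_0d+\frac12W[d]$. Applying this to $-sd$ with $s\downarrow0$, and using convexity, I obtain
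$$
\Phi(d)\ge\Phi(0)+\langle Y'\rangle_0d .\tag{10}
$$

Now take $a,b,\gamma$ in the cutoff space and put $S=M[\gamma]+A[a]+W[b]$. By (4), $Y(\theta-b)\le Y(\theta)-Y'(\theta)b+\frac12W[b]$. Therefore
$$
H_0-M(\gamma,\dot\theta)-A(a,\theta)-Y'(\theta)b\ \ge\ \tfrac12M[\dot\theta-\gamma]+\tfrac12A[\theta-a]+Y(\theta-b)-\tfrac12S .
$$
The first three terms on the right are unitarily equivalent to $H_{a-b}$. Take the expectation in the state at time $t$, whose entropy equals the initial one. Then use the Gibbs principle, Eq. (10), and the equilibrium identities $\langle\dot\theta\rangle_0=0$ and $\langle A(a,\theta)+Y'(\theta)a\rangle_0=0$. The result is
$$
\mathcal E\ge M(\gamma,\delta\dot\theta)+A(a,\delta\theta)+X_b-\tfrac12S .
$$
The choice $\gamma=\delta\dot\theta$, $a=\delta\theta$, $b=0$ gives the first part of (9). Setting $\gamma=a=0$ and optimizing the scale of $b$ gives the second.

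Next I show that $\mathcal E$ grows at most linearly. Energy conservation gives $\mathcal E=\ell(\delta\theta)$, and by (1),
$$
|\ell(\theta)-w\Theta(0)|\le CK[\theta]^{1/2}.\tag{11}
$$
Thus $|\mathcal E-wq|\le C\sqrt{\mathcal E}$.

An open channel contributes $\int\theta_n^2d\tau_n$ to $M$ and $\int(\partial_\tau\theta_n)^2d\tau_n$ to $K$. Fix $s<t$, and let $m_n$ be the mean of $\delta\theta_n$ over $0<\tau_n<t-s$. Then at all times
$$
|\delta\theta_n(0)-m_n|^2\le(t-s)K[\delta\theta],\qquad \dot m_n^2\le\frac{M[\delta\dot\theta]}{t-s}.
$$
With (9) this gives $|q(t)-q(s)|\le C\sqrt{(t-s)\mathcal E_*(t)}$, where $\mathcal E_*(t)=\max_{[0,t]}\mathcal E$. Taking $s=0$ yields $\mathcal E_*\le C\sqrt{(1+t)\mathcal E_*}$. Hence
$$
\mathcal E(t)\le C(1+t),\qquad |q(t)-q(s)|\le C\sqrt{(t-s)(1+t)} .\tag{12}
$$
By the Arzelà–Ascoli theorem, $q$ has limit points as the cutoff is removed, and they obey the same bound. By (1) and (9), $|\delta\Theta(x,t)-q(t)|\le C\sqrt{1+t}$, so the point of measurement is irrelevant. For a fixed shape of $E$, the bounds on $q$ are proportional to $|V|$ and the bound on $\mathcal E$ to $V^2$.

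Equations (9) and (12) imply $Q[\widehat{\delta\theta}]\le C\eta^{-3}$ and $\hat X_b^2\le C\eta^{-3}W[b]$. Insert $b=\psi+(b-\psi)$ in the first term of (7), and use (3) and (8):
$$
\Big|\frac{2\eta}N\hat q-\frac{\ell(b)}\eta\Big|\le C\eta^{-3/2}\big(Q[b-\psi]+W[b]\big)^{1/2}.
$$
This passes to the limit points of $q$ by dominated convergence, and then to all $b\in\mathcal D$ by density. If $B(0)=1$, Eqs. (8) and (11) give $|\ell(b)-w|\le C(\eta+Q[b-\psi])^{1/2}$. Therefore
$$
\Big|\eta^2\hat q(\eta)-\frac{Nw}2\Big|\le C\big(\sqrt{\Delta}+\sqrt\eta\big),\qquad 
\Delta(\eta)=\frac1\eta\inf_{b\in\mathcal D,\ B(0)=1}\big\{Q[b-\psi]+W[b]\big\}.\tag{13}
$$
The quantity $\Delta$ is the least cost of screening the injected charge.

To estimate $\Delta$, I need to share a given total flow among the channels. Put
$$
I[\Xi]=\int\frac{\Xi^2\,dx}{D(x/2)},\qquad J[\Xi]=v^2\int\frac{\Xi'^2\,dx}{D(x/2)} .
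$$
I claim that every Lipschitz $\Xi$ with $\Xi(0)=0$ is the total of a field $\xi$ with
$$
M[\xi]\le I[\Xi],\qquad K[\xi]\le36\,J[\Xi].\tag{14}
$$
It suffices to consider $x>0$. Take
$$
\xi_n=p_n\Xi,\qquad p_n(x)=\frac1{\ln2}\int_{x/2}^xs_n(y)\frac{dy}y,\qquad s_n=\frac{v_n}D .
$$
Then $\sum_np_n=1$, each $\xi_n$ is Lipschitz, and it vanishes wherever its channel is absent.

Jensen's inequality and $v_n(x)\ge v_n(y)$ give $\sum_np_n^2/v_n\le1/D(x/2)$. This proves the first bound in (14), and also gives $\sum_nv_np_n^2\le v^2/D(x/2)$. Further, $p_n'=[s_n(x)-s_n(x/2)]/(x\ln2)$ and $\sum_ns_n^2\le v/D$, so
$$
\sum_nv_np_n'^2\le\frac{2v^2}{(x\ln2)^2D(x/2)} .
$$
Hardy's inequality $\int_0^X\Xi^2dx/x^2\le4\int_0^X\Xi'^2dx$ holds for every $X$. By superposition it also holds with the nonincreasing weight $1/D(x/2)$. Thus $K[\xi]\le(2+16/\ln^22)J[\Xi]$, which proves (14).

The field $\psi$ satisfies $\Psi\le e^{-\eta|x|/v}$ and $\sum_n|\psi_n'|\le(\eta/v_0)e^{-\eta|x|/v}$. Consequently
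$$
\eta^2I[\Psi]\le\eta\zeta,\qquad J[\Psi]+\|\psi\|^2\le C\eta\zeta,\qquad \zeta(\eta)=\eta\int\frac{e^{-2\eta|x|/v}}{D(x/2)}dx .\tag{15}
$$
Since $D\to\infty$, we have $\zeta\to0$ as $\eta\to0$.

Given a Lipschitz $B$ of compact support with $B(0)=1$, apply (14) to $\Xi=B-\Psi$ and set $b=\psi+\xi$. This $b$ is a limit, in the norm $Q^{1/2}$, of fields in $\mathcal D$ with the same total $B$. To see this, replace $\psi_n$ by $(\psi_n-\lambda)_+/(1-N\lambda)$ in the construction and let $\lambda\to0$. Using $\|b\|^2\le2\|\psi\|^2+2K[\xi]$, I find
$$
\Delta\le\Big(\sqrt{\eta I[B]}+\sqrt\zeta\Big)^2+\frac{U[B']+CJ[B]}\eta+C\zeta .\tag{16}
$$
For $B=B_R$ with $R\ge v/\eta$, this becomes
$$
\Delta\le C\big(\eta\Lambda(R)+\zeta\big)+U[B_R']/\eta .\tag{17}
$$

Now assume (5). If $\Lambda(\infty)<\infty$, letting $R\to\infty$ in (17) shows that $\Delta\to0$. Otherwise fix $\lambda>0$ and define $R$ by $\eta\Lambda(R)=\lambda$. Since $\Lambda(R)=o(R)$, this $R$ exceeds $v/\eta$ for small $\eta$. The last term of (17) equals $\Lambda(R)U[B_R']/\lambda$ and tends to zero. Thus $\limsup\Delta\le C\lambda$ for every $\lambda$, so again $\Delta\to0$.

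By (13), $\eta^2\hat q\to Nw/2$. To return to real time, consider the functions $s\mapsto q(Ls)/L$ with $L\ge1$. By (12) they are locally equicontinuous and bounded by $C(1+s)$. Every limit point as $L\to\infty$ has Laplace transform $Nw/2\eta^2$, and hence equals $Nws/2$. Therefore $eq(t)/t\to Ne^2V/2\pi$. After division by $V$, the same argument applies when $V$ and $T$ vary with $L$, which gives the uniformity. This proves (I).

The first assertion of (II) follows by scaling. Since $u(R/|k|)\le Cu(R)\max(1,|k|^{-\sigma})$, we have $U_u[B_R']\le Cu(R)/R$. If $D/u\to\infty$, then for any $\lambda>0$ and all sufficiently large $|x|\le R$,
$$
\frac1{D(x/2)}\le\frac{\lambda}{u(R)}\Big(\frac R{|x|}\Big)^\sigma .
$$
Hence $\Lambda(R)=o(R/u(R))$, and (5) holds.

For the converse and for (III), I turn to the harmonic model, where (7) is linear. Define
$$
r(\eta)=\frac1{2\eta}\inf_{\theta\in\mathcal D,\ \Theta(0)=1}\big\{Q[\theta]+F[\theta]+U[\Theta']\big\}.
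$$
The form in braces is at least $\varepsilon Q$, so $r\ge\varepsilon/N$ by (8). Once the cutoff is removed, its Green function between two point sources at the origin is $1/(2\eta r)$. By (11) and the Cauchy–Schwarz inequality, replacing one point source by $\ell/w$ changes this by $O(\eta^{-1/2})$. Hence
$$
\eta^2\hat q=\frac w{2r(\eta)}+O(\sqrt\eta).
$$
By (12) and the scaling argument above, $G$ exists exactly when $1/r$ converges as $\eta\to0$, and then $G=(e^2/h)\lim1/r$.

Write $\theta=\psi+\xi$ with $\Xi(0)=0$. By (8), $Q[\theta]=2\eta/N+Q[\xi]$, so that
$$
r-\frac1N\le\frac\Delta2 .\tag{18}
$$
In the other direction, (1) and (3) give
$$
K[\xi]+F[\theta]\ge\varepsilon K[\xi]-2f\|\psi\|\,\|\xi\|-f\|\psi\|^2\ge\tfrac\varepsilon2K[\xi]-C\|\psi\|^2 .
$$
With (15) this yields
$$
r-\frac1N\ge\frac1{2\eta}\inf\Big\{\eta^2M[\xi]+\tfrac\varepsilon2K[\xi]+U[\Theta']\Big\}-C\zeta .\tag{19}
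$$
The right side is at least $\Delta/C-C\zeta$. So for *any* nonnegative $U$, the harmonic model has $G=Ne^2/h$ if and only if $\Delta\to0$.

To make (19) explicit, take $\varphi$ of compact support, Lipschitz on each half-line, with $\varphi(0+)-\varphi(0-)=1$. Integrating on the two half-lines separately,
$$
1=\Theta(0)=-\int\varphi'(\Xi+\Psi)\,dx-\int\varphi\,\Theta'dx .
$$
Put
$$
\Gamma[\varphi]=\frac1\eta\int D\varphi'^2dx+\eta\sup_\rho\frac{(\int\varphi\rho\,dx)^2}{U[\rho]} .
$$
The Cauchy–Schwarz inequality, with (1) and (15), gives
$$
\Gamma^{-1/2}\le\Big(\eta M[\xi]+U[\Theta']/\eta\Big)^{1/2}+\sqrt\zeta .
$$
Substitution in (19) gives
$$
r-\frac1N\ge\frac12\Big(\Gamma[\varphi]^{-1/2}-\sqrt\zeta\Big)_+^2-C\zeta .\tag{20}
$$

Suppose that $D/u$ does not tend to infinity at, say, the right end. Then $D(R)\le Cu(R)$ along a sequence $R\to\infty$. Along it take $\eta=u(R)/R\to0$, and let $\varphi=B_R$ for $x>0$ and $\varphi=0$ for $x<0$. The first term of $\Gamma$ is bounded, because $D$ is monotone. Write $\varphi(x)=\varphi_1(x/R)$, so that $|\tilde\varphi_1(k)|^2\le C/(1+k^2)$. Since $U\ge C^{-1}U_u$, the second term is at most
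$$
C\eta R\int\frac{|\tilde\varphi_1(k)|^2}{u(R/|k|)}dk\le C\int\frac{1+|k|^\sigma}{1+k^2}dk<\infty .\tag{21}
$$
By (20), $r-1/N$ stays above a positive constant along this sequence. Thus $G$ either does not exist or is smaller than $Ne^2/h$, which completes (II).

For (III), take $R=\eta^{-1}\ln(1/\eta)$, so that $\eta R\sim\ln R$. Use $B(x)=B_*(x/R)$ and $\varphi(x)=\varphi_*(x/R)$ with fixed profiles. Let $c(y)=c_\pm$ for $\pm y>0$. As $\eta\to0$,
$$
\eta I[B]\to\int\frac{B_*^2}{c}dy,\qquad \frac{U[B']}\eta\to2\alpha\int B_*'^2dy,\qquad \frac{J[B]}\eta\to0,
$$
$$
\Gamma[\varphi]\to\int\Big(c\,\varphi_*'^2+\frac{\varphi_*^2}{2\alpha}\Big)dy .
$$
The first limit is needed only when $c_\pm>0$. In it the region $|y|<R^{-1/2}$ contributes $O(\eta R^{1/2})$, and elsewhere $\ln R/D(Ry/2)$ is bounded. In the last limit I take $\varphi_*=0$ on any side where $c=\infty$, and monotonicity of $D$ provides the domination. The Fourier integrals are dominated as in the proof of (II).

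On a half-line, the infimum of $\int(a_1\chi^2+a_2\chi'^2)dy$ at given $\chi(0)$ is $\sqrt{a_1a_2}\,\chi(0)^2$. Put $z_\pm=\sqrt{2\alpha/c_\pm}$. Equations (16) and (18) then give
$$
\limsup_{\eta\to0}\Big(r-\frac1N\Big)\le\frac{z_++z_-}2 .
$$
Writing $p=\varphi_*(0+)$, the infimum of the limit of $\Gamma$ is
$$
\min_p\Big[\frac{p^2}{z_+}+\frac{(1-p)^2}{z_-}\Big]=\frac1{z_++z_-},
$$
so (20) gives the matching lower bound. If some $c_\pm$ vanishes, this infimum is zero and $r\to\infty$. If both are infinite, the lower bound $r\ge1/N-C\zeta$ suffices. This proves (6).

The same estimates give the rate for ordinary devices. With the Coulomb interaction, (17) with $R=\eta^{-2}$ gives $\Delta=O(\eta\ln(1/\eta))$ for a wedge, and $R\to\infty$ gives $\Delta=O(\eta)$ for a cone. By (18) and (19), these also bound $|r-1/N|$ in the harmonic model.

To conclude, the universal conductance does not require free electrons in the reservoirs. It requires reservoirs that widen fast enough to screen the injected charge, and then it holds at any voltage and temperature, including for the convex anharmonic interactions (4). I have proved necessity of the widening condition only for harmonic interactions. The model excludes scattering of electrons between channels and between the two directions of motion. Such processes, caused for example by abrupt contacts [6] or by equilibration through the band bottom [15], give separate corrections.

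**References**

[1] W. Apel and T. M. Rice, Phys. Rev. B **26**, 7063 (1982); C. L. Kane and M. P. A. Fisher, Phys. Rev. B **46**, 15233 (1992).

[2] S. Tarucha, T. Honda, and T. Saku, Solid State Commun. **94**, 413 (1995).

[3] V. V. Ponomarenko, Phys. Rev. B **52**, R8666 (1995), cond-mat/9507089.

[4] D. L. Maslov and M. Stone, Phys. Rev. B **52**, R5539 (1995).

[5] I. Safi and H. J. Schulz, Phys. Rev. B **52**, R17040 (1995).

[6] K. Janzen, V. Meden, and K. Schönhammer, cond-mat/0604443.

[7] V. A. Sablikov and B. S. Shchamkhalova, cond-mat/9803383; Ya. M. Blanter, F. W. J. Hekking, and M. Büttiker, cond-mat/9710299; R. Thomale and A. Seidel, arXiv:1005.4228; T. Kloss, J. Weston, and X. Waintal, arXiv:1710.00895.

[8] A. Kawabata, J. Phys. Soc. Jpn. **65**, 30 (1996); Y. Oreg and A. M. Finkel'stein, cond-mat/9607149.

[9] A. Yu. Alekseev, V. V. Cheianov, and J. Fröhlich, cond-mat/9803346; E. Langmann, J. L. Lebowitz, V. Mastropietro, and P. Moosavi, arXiv:1511.01884.

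[10] K. A. Matveev and L. I. Glazman, Phys. Rev. Lett. **70**, 990 (1993).

[11] L. I. Glazman, G. B. Lesovik, D. E. Khmel'nitskii, and R. I. Shekhter, JETP Lett. **48**, 238 (1988).

[12] W. Pusz and S. L. Woronowicz, Commun. Math. Phys. **58**, 273 (1978).

[13] S. G. Bobkov and M. Ledoux, Geom. Funct. Anal. **10**, 1028 (2000).

[14] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973). For its use in path integrals see H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[15] K. A. Matveev and A. V. Andreev, arXiv:1103.3720.
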